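\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of cellularity for synthetic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Lawson's theorem that the bigraded spheres generate $\Syn_E$ whenever $E$ is connective. It is an induction on the number of cells of a finite spectrum, and the inductive step is a single pushout.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the following theorem of Lawson \cite[1.1]{lawson}.

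\begin{thm}
  \label{thm:main}
  Let $E$ be a connective ring spectrum of Adams type. Then the bigraded spheres $S^{i,j}$ generate Pstr{\k a}gowski's category $\Syn_E$ of synthetic spectra under homotopy colimits.
\end{thm}

Adams type is the standing hypothesis under which $\Syn_E$ is constructed in \cite{pstragowski}, and we use it only through the three basic properties of $\Syn_E$ recalled in Section~\ref{sec:cellularity}. The theorem leads formally to a description of $\Syn_E$ as modules over a filtered ring spectrum; see \cite[6.1, 6.2]{lawson} and \cite[\S2]{bvn}.

The problem is to build the synthetic analogue $\nu X$ out of spheres when $X$ is finite and $E_*X$ is projective. Lawson filters $X$ by Moore spectra, shows with K\"unneth and Atiyah--Hirzebruch spectral sequences that the filtration is exact on $E$-homology, and then treats Moore spectra separately. We work directly with the inclusion $W \to X$ of the bottom cells. This can have a kernel on $E$-homology, but the kernel maps isomorphically to the $E$-homology of a sum $T$ of spectra $\mb S[1/m]$. The pushout of $X \leftarrow W \to T$ then sits in two cofiber sequences that $\nu$ preserves, and these reduce the problem for $X$ to the problem for $X/W$. No spectral sequence, Moore filtration, or homological criterion for projectivity is needed.

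Several ingredients come from earlier work. Removing bottom cells is the method of Pstr{\k a}gowski for $E = MU$ \cite[6.2]{pstragowski}, where the kernel can be avoided. Barkan and van Nigtevecht \cite[\S1]{bvn} treat Morava $E$-theory by an induction on cells, organized around the same two-out-of-three property that we use. The splitting in Lemma~\ref{lem:invert}, and the idea of realizing it by $\mb S[1/m]$, are Lawson's \cite[3.2, 5.2]{lawson}; we reprove what we need. The new step is the pushout, which makes an induction on cells work for every connective $E$.

From now on $E$ is as in Theorem~\ref{thm:main}. Its multiplication need only be associative up to homotopy. Modules are graded left modules, and an undecorated tensor product is over $\mb Z$. For an integer $m \geq 0$ we write $\mb S[1/m]$ for the homotopy colimit of $\mb S \xrightarrow{m} \mb S \xrightarrow{m} \cdots$, so that $E_*(\mb S[1/m]) = E_*[1/m]$. In particular, $\mb S[1/0] = 0$.

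\section{Projective modules}

We need two elementary facts about the connective graded ring $E_*$.

\begin{lem}
  \label{lem:bottom}
  If $M$ is a projective $E_*$-module that vanishes in negative degrees, then the multiplication map $\mu_M\co E_* \otimes_{E_0} M_0 \to M$ is a split injection.
\end{lem}

\begin{proof}
  The module $M$ is a quotient, and hence a retract, of a free module $L$ on generators of nonnegative degree. As $E_*$ is connective, $\mu_L$ is the inclusion of the summand spanned by the generators of degree zero. By naturality, $\mu_M$ is a retract of this split injection.
\end{proof}

\begin{lem}
  \label{lem:invert}
  If $m \geq 0$ is an integer and $E_*/mE_*$ is projective over $E_*$, then the map $E_* \to E_*[1/m]$ restricts to an isomorphism $mE_* \to E_*[1/m]$.
\end{lem}

\begin{proof}
  Projectivity gives $E_* = mE_* \oplus N$ with $mN = 0$. Multiplying by $m$ shows that $mE_* = m^2E_*$, so $m = m^2 a$ for some $a \in E_0$. Thus $m$ acts invertibly on $mE_*$, with inverse given by multiplication by $a$. Inverting $m$ therefore leaves $mE_*$ unchanged and kills $N$.
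\end{proof}

\section{Bottom cells}

\begin{prop}
  \label{prop:cells}
  Let $X$ be a finite CW spectrum with no cells of negative dimension, and suppose that $E_*X$ is projective. Let $f\co W \to X$ be the inclusion of the $0$-skeleton, and let $K \subset E_*W$ be the kernel of $E_*f$. Then:
  \begin{enumerate}
  \item $E_*(X/W)$ is projective; and
  \item there is a map $g\co W \to T$, with $T$ a finite sum of spectra of the form $\mb S[1/m]$, such that $E_*g$ restricts to an isomorphism $K \to E_*T$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The map $\pi_0 f$ is surjective. By Smith normal form, there is a basis of $\pi_0 W$, and hence an equivalence $W \simeq \bigoplus_{i=1}^r \mb S$, for which the kernel of $\pi_0 f$ is $\bigoplus_i m_i \mb Z$ with $m_i \geq 0$. The map $E_*f$ factors as
  \[
    E_*W = \bigoplus_i E_* \twoheadrightarrow \bigoplus_i E_*/m_iE_* \cong E_* \otimes \pi_0 X \longrightarrow E_*X.
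  \]
  Since $E$ and $X$ are connective, $E_0 \otimes \pi_0 X \cong E_0X$. This identifies the last arrow with $\mu_{E_*X}$, a split injection by Lemma~\ref{lem:bottom}. Consequently $K = \bigoplus_i m_iE_*$, and the modules $E_*/m_iE_*$ and $\coker(E_*f)$ are projective, being summands of $E_*X$.

  It follows that $K$ is a summand of $E_*W$, and so is projective too. The exact sequence
  \[
    0 \to \coker(E_*f) \to E_*(X/W) \to \Sigma K \to 0
  \]
  now proves the first claim. For the second, let $g$ be the sum of the canonical maps $\mb S \to \mb S[1/m_i]$ and apply Lemma~\ref{lem:invert} to each summand.
\end{proof}

\section{Cellularity}
\label{sec:cellularity}

A cofiber sequence of spectra $A \to B \to C$ is \emph{$E$-exact} if $0 \to E_*A \to E_*B \to E_*C \to 0$ is exact. By the long exact sequence, it is enough to check either that $E_*A \to E_*B$ is injective or that $E_*B \to E_*C$ is surjective.

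The presentable stable $\infty$-category $\Syn_E$ receives the synthetic analogue functor $\nu\co \Sp \to \Syn_E$, and by definition $S^{i,j} = \Sigma^{i-j}\nu(\Sigma^j \mb S)$. We use the following facts, none of which requires $E$ to be connective.
\begin{itemize}
\item[(a)] The objects $\Sigma^k \nu X$, for $k \in \mb Z$ and $X$ finite with $E_*X$ finitely generated and projective, generate $\Syn_E$ under colimits \cite[4.14]{pstragowski}.
\item[(b)] The functor $\nu$ preserves filtered colimits \cite[4.4]{pstragowski}.
\item[(c)] The functor $\nu$ takes $E$-exact cofiber sequences to cofiber sequences \cite[4.23]{pstragowski}.
\end{itemize}

Let $\mathcal C \subset \Syn_E$ be the full subcategory generated under colimits by the $S^{i,j}$. It is a stable subcategory, because its generators are closed under $\Sigma^{\pm 1}$. Call a spectrum $X$ \emph{good} if $\nu(\Sigma^n X)$ lies in $\mathcal C$ for all $n \in \mb Z$.

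By definition $\mb S$ is good, as is any shift of a good spectrum. By (b), each $\mb S[1/m]$ is good. By (c), \emph{if two terms of an $E$-exact cofiber sequence are good, then so is the third.} In particular, finite sums of good spectra are good.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By (a), it is enough to show that every finite CW spectrum $X$ with $E_*X$ projective is good. We induct on the number of cells, starting from the good spectrum $0$. If $X$ has at least one cell, shift it so that its lowest cells have dimension zero, and take $f$, $g$, and $K$ as in Proposition~\ref{prop:cells}. The spectra $W$ and $T$ are good. The fiber $F = \Sigma^{-1}(X/W)$ of $f$ has projective $E$-homology and fewer cells than $X$, so it is good by induction.

  Let $Q$ be the homotopy pushout of $f$ and $g$. Both squares below are homotopy pushouts, and hence so is the outer rectangle.
  \[
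    \begin{tikzcd}
      F \ar[r] \ar[d] & W \ar[r,"g"] \ar[d,"f"] & T \ar[d] \\
      0 \ar[r] & X \ar[r] & Q
    \end{tikzcd}
  \]
  The outer rectangle gives a cofiber sequence
  \[
    \Sigma^{-1}Q \to F \to T.
  \]
  It is $E$-exact, because $E_*F$ maps onto $K$ and $K$ maps \emph{onto} $E_*T$. Hence $Q$ is good. The right-hand square gives a cofiber sequence
  \[
    W \xrightarrow{(f,-g)} X \oplus T \to Q.
  \]
  It is also $E$-exact, because $E_*g$ is \emph{injective} on $K = \ker(E_*f)$. Hence $X \oplus T$ is good. The split cofiber sequence $X \to X \oplus T \to T$ now shows that $X$ is good.
\end{proof}

\begin{rmk}
  The argument leaves the category of finite spectra, and some such step is unavoidable. Take $E = H\mb F_2 \times H\mb Q$. Every finite spectrum has projective $E$-homology and satisfies the universal coefficient isomorphism, so $E$ is of Adams type. For finite $X$, the integer
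  \[
    d(X) = \dim H_*(X;\mb F_2) - \dim H_*(X;\mb Q)
  \]
  is nonnegative, invariant under shifts, and additive in $E$-exact cofiber sequences. Since $d(\mb S) = 0$ and $d(\mb S/2) = 2$, one cannot reach $\mb S/2$ from $\mb S$ using only shifts, retracts, and two-out-of-three for $E$-exact sequences. Barkan and van Nigtevecht show that $\Syn_E$ is cellular if every finite spectrum with projective $E$-homology can be reached in this way, and they leave the converse open \cite[\S1]{bvn}. By Theorem~\ref{thm:main}, the converse fails for this $E$.
\end{rmk}

\begin{thebibliography}{BvN25}

\bibitem[BvN25]{bvn}
Shaul Barkan and Sven van Nigtevecht, \emph{Cellularity of chromatic synthetic spectra}, arXiv:2505.01086, 2025.

\bibitem[Law24]{lawson}
Tyler Lawson, \emph{Synthetic spectra are (usually) cellular}, arXiv:2402.03257, 2024.

\bibitem[Pst23]{pstragowski}
Piotr Pstr{\k a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023), 553--681.

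\end{thebibliography}

\end{document}
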